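# Local Exchangeability on Arbitrary Covariate Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process is locally exchangeable if moving observations between nearby covariates changes its law only slightly. Campbell, Syed, Yang, Jordan and Broderick gave a de Finetti representation for such processes under a separability assumption that excludes finite covariate spaces and discrete time, and they asked whether a finite theory exists. We remove the assumption. On any covariate space, a locally exchangeable process is approximated by independent draws from a smooth measure-valued process, with an error determined by how many covariates lie near those observed. For a fixed finite state space, the error is in total variation and has optimal order. We deduce the precise condition under which an exact representation always exists and is unique. This also corrects the original theorem, one direction of which is false as stated. Finally, we give total variation bounds for general state spaces and apply them to time series and grouped data.

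## 1. Introduction

Let $X_1,\dots,X_n$ be exchangeable random elements of a standard Borel space $(\mathcal X,\Sigma)$. A finite sequence of this kind need not be a mixture of i.i.d. sequences, but its short subsequences are close to one. Diaconis and Freedman (1980) showed that there is a random probability measure $G$ such that, for $k\le n$,

$$
d_{\rm TV}\big((X_1,\dots,X_k),\ \mathbb E\,G^{\otimes k}\big)\le\min\Big\{\frac{|\mathcal X|k}{n},\ \frac{k(k-1)}{2n}\Big\}.\tag{1}
$$

However, data with covariates are rarely exactly exchangeable. Campbell et al. (2023) proposed *local exchangeability*, in which a premetric $d$ on a covariate space $\mathcal T$ bounds the effect of moving observations. Their main theorem assumes that $(d,\mathcal T)$ is *infinitely separable*: there is a countable set such that every covariate is the limit of a Cauchy sequence taking infinitely many values in that set. It states that $X=(X_t)_{t\in\mathcal T}$ is then locally exchangeable if and only if there is a measure-valued process $G$, unique up to modification, with

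$$
\Pr(X_T\in\cdot\mid G)=\bigotimes_{t\in T}G_t\ \text{ a.s.},\qquad \sup_A\mathbb E|G_s(A)-G_t(A)|\le d(s,t),\tag{2}
$$

for all finite $T$ and all $s,t$. Those authors identify infinite separability as a limitation, and leave open whether (1) has a local analogue.

The difficulty lies in the smoothness of $G$. Conditional independence alone always holds, with $G_t=\delta_{X_t}$. The empirical measures that prove (1) do not suffice either, because those of two neighbouring groups can be mutually singular however close the groups are.

In this work we prove a representation theorem with no assumption on $(d,\mathcal T)$. Its error (Section 2.2) is a sum of one term per observation, each balancing the radius of a neighbourhood against the number of covariates in it. When the error vanishes we obtain an exact representation without separability (Section 2.3). There we also show that the supremum in (2) must be moved inside the expectation. Section 2.4 gives total variation bounds for general state spaces, Section 2.5 gives lower bounds, and Section 3 contains examples. The proofs are collected in the appendices.

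### 1.1 Related work

Versions of (1) in stronger divergences are surveyed and extended by Gavalakis, Johnson and Kontoyiannis (2024); see also Ye, Bergh and Datta (2026). There are related results for finite partial exchangeability (Leonetti, 2016) and weighted exchangeability (Tang, 2023; Barber et al., 2024). All of these assume an exact symmetry, possibly after reweighting. We know of no earlier finite representation theorem for local exchangeability.

Our construction conditions on a random subset of the observations. This technique is known as *pinning* (Montanari, 2008; Raghavendra and Tan, 2012), and was used for de Finetti theorems by Brandão and Harrow (2012, 2013) and Berta, Gavalakis and Kontoyiannis (2023). The information argument in Theorem 7 adapts theirs. To define $G$ at the pinned covariates we use the spanning-forest retraction of Basso (2017), adding the observation that its expected stretch is close to one for a sparse random set. For random partitions in Lipschitz extension, see Lee and Naor (2005). Lemma 11 follows an argument of Stam (1978).

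## 2. Local exchangeability without separability

### 2.1 Definitions

A *premetric* is a symmetric function $d:\mathcal T\times\mathcal T\to[0,1]$ that vanishes on the diagonal. Write $X_T=(X_t)_{t\in T}$ and $X_{\pi,T}=(X_{\pi(t)})_{t\in T}$. We use $d_{\rm TV}(P,Q)=\sup_A|P(A)-Q(A)|$, and a random element inside a distance stands for its law.

**Definition 1** (Campbell et al., 2023). The process $X$ is *locally exchangeable* with respect to $d$ if every injection $\pi:T\to\mathcal T$ from a finite $T\subset\mathcal T$ satisfies

$$
d_{\rm TV}(X_T,X_{\pi,T})\le\sum_{t\in T}d(t,\pi(t)).
$$

Since $d$ need not obey the triangle inequality, we measure neighbourhoods with the path pseudometric

$$
\bar d(s,t)=\inf_{s=u_0,\dots,u_j=t}\ \sum_{i=1}^j d(u_{i-1},u_i),\qquad B(t,r)=\{u:\bar d(t,u)\le r\}.
$$

Let $D(s,t)$ be the supremum of $d_{\rm TV}(X_V,X_{(s\,t),V})$ over finite $V\supset\{s,t\}$, where $(s\,t)$ is the transposition. The next result lets us verify local exchangeability one swap at a time.

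**Proposition 2.** *Every process satisfies $d_{\rm TV}(X_T,X_{\pi,T})\le\sum_{t\in T}D(t,\pi(t))$. If $X$ is locally exchangeable with respect to $d$, then $D\le\min(2d,4\bar d)$.*

**Definition 3.** A process $G=(G_t)_{t\in\mathcal T}$ of random probability measures on $\mathcal X$ is *$L$-smooth* if

$$
\mathbb E\,d_{\rm TV}(G_s,G_t)\le L\,d(s,t)\quad\text{for all }s,t.
$$

It *directs* $X$ if the first identity in (2) holds for every finite $T$. We write $\operatorname{Mix}_T(G)=\mathbb E\bigotimes_{t\in T}G_t$.

By the triangle inequality, an $L$-smooth process satisfies the same bound with $\bar d$ in place of $d$.

**Example.** Let $X$ be a Mallows permutation of $[m]=\{1,\dots,m\}$, with probabilities proportional to $\exp(-\beta\operatorname{inv}/m)$. Here $\operatorname{inv}$ counts inversions and $\beta\ge1$. Swapping positions $s,t$ changes $\operatorname{inv}$ by at most $2|s-t|$, so $D(s,t)\le\tanh(\beta|s-t|/m)$. Hence $X$ is locally exchangeable for $d(s,t)=\min(1,\beta|s-t|/m)$.

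Since $X_1\ne X_2$, any directing process has mutually singular $G_1$ and $G_2$. No $L$-smooth process directs $X$ when $L<m/\beta$, so a general theorem must be approximate.

### 2.2 de Finetti representation

For $a>0$, define the *isolation* of a covariate by

$$
\rho_a(t)=\inf_{r\ge0}\Big\{r+\frac{a}{|B(t,r)|}\Big\},\qquad a/\infty=0.
$$

It is zero exactly when every ball of positive radius about $t$ is infinite. For laws $P,Q$ on $\mathcal X^T$ and an integer $q\ge2$, let

$$
\Delta_q(P,Q)=\sup_f d_{\rm TV}(fP,fQ).
$$

Here $f=(f_t)_{t\in T}$ applies a measurable map $f_t:\mathcal X\to[q]$ to each coordinate, and $fP$ is the image law. Each $\Delta_q$ is a metric, since it controls all measurable rectangles, and $\Delta_q=d_{\rm TV}$ when $|\mathcal X|\le q$. Theorem 4 is our main result.

**Theorem 4.** *Let $(d,\mathcal T)$ be any premetric space, let $X$ be locally exchangeable with respect to $d$, and let $\eta\in(0,1]$. There is a $(1+\eta)$-smooth process $G$ such that, for every finite $T\subset\mathcal T$ and every $q\ge2$,*

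$$
\Delta_q\big(X_T,\operatorname{Mix}_T(G)\big)\le310\sum_{t\in T}\rho_{q/\eta}(t).\tag{3}
$$

*There is also a $1$-smooth process for which (3) holds with $\eta$ added to the right side.*

One process $G$ serves all $T$ and $q$, and no dimension or covering number of $\mathcal T$ appears. For instance, suppose $\mathcal X$ is finite and each of $k$ observed covariates has at least $n$ points within distance $r$. The total variation error is then at most

$$
310\,k\Big(r+\frac{|\mathcal X|}{\eta n}\Big).
$$

For $d=0$ this recovers the first bound in (1) up to the constant.

The construction is as follows. Reveal each observation with probability $\eta/15$, and let $G_t$ be the predictive law of $X_t$ given the revealed data. Local exchangeability makes these laws smooth over the unrevealed covariates. Each revealed covariate then borrows the predictive law of an unrevealed one, selected by a minimum spanning forest.

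**Example (continued).** In the Mallows model $|B(t,r)|\ge rm/\beta$ for $r\le1$. Theorem 4 therefore gives a $(1+\eta)$-smooth process with $\Delta_q$ error at most $620|T|\sqrt{q\beta/(\eta m)}$.

### 2.3 Exact representation

When all isolations vanish, (3) gives equality in law. The directing process can then be recovered from $X$.

**Theorem 5.** *Suppose $B(t,r)$ is infinite for all $t\in\mathcal T$ and $r>0$. Then $X$ is locally exchangeable with respect to $d$ if and only if it is directed by a $1$-smooth process $G$. In that case $G$ is unique up to modification, and $\mathbb E\,d_{\rm TV}(G_s,G_t)$ is the smallest premetric for which $X$ is locally exchangeable.*

*If instead some ball of positive radius is finite, there are two $1$-smooth processes on $\mathcal X=\{0,1\}$ with different laws and the same mixtures.*

Infinite separability implies the hypothesis, which also covers nonseparable spaces such as bounded functions under the truncated uniform distance. The last assertion shows that the hypothesis cannot be weakened.

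Being $1$-smooth is stronger than the inequality in (2), and the difference matters.

**Proposition 6.** *For every $m\ge2$ there are an infinitely separable $(d,\mathcal T)$ and a pair $(X,G)$ satisfying (2) such that $X$ is not locally exchangeable with respect to $Ld$ for any $L<\sqrt m$.*

Thus the "if" direction of the theorem of Campbell et al. fails, even up to a constant factor. Their proof applies the inequality in (2) one coordinate at a time, but the resulting test functions depend on $G$. Their "only if" direction follows from Theorem 5. Their model calculations bound $\mathbb E\,d_{\rm TV}(G_s,G_t)$, which they call the strong canonical premetric, and are not affected by this error.

### 2.4 Total variation bounds

Theorem 4 controls total variation when $\mathcal X$ is finite. To treat general $\mathcal X$, we also condition on the unordered collection of observations. What remains unknown is which value belongs to which covariate, and this carries a bounded amount of information.

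**Theorem 7.** *Let $X$ be locally exchangeable with respect to $d$, and let $\eta\in(0,1]$. In each case below there is an $L(1+\eta)$-smooth process $G$ with the following property. Whenever $|T|=k$, $r\ge0$, $n\in\mathbb N$, and $|B(t,r)|\ge n$ for all $t\in T$,*

$$
d_{\rm TV}\big(X_T,\operatorname{Mix}_T(G)\big)\le25Lkr+4k\sqrt{\frac{\Lambda}{\eta n}}.\tag{4}
$$

1. *If $2\le|\mathcal X|<\infty$, take $L=1$ and $\Lambda=\log|\mathcal X|$.*
2. *If $\mathcal T$ is finite, take $L=2$ and $\Lambda=\log(2|\mathcal T|/n)$.*
3. *If $\mathcal T$ has a random partition into blocks of at most $N$ points that separates each pair $s,t$ with probability at most $\lambda d(s,t)$, take $L=2+\lambda$ and $\Lambda=\log(2N)$.*

Cases 2 and 3 hold for every standard Borel state space.

**Example (continued).** In the Mallows model, apply case 2 with $r=\beta n/m$ and $n$ of order $m^{2/3}(\log m)^{1/3}$. For fixed $\beta$ and $\eta$, the total variation error is $O\big(k(\log m/m)^{1/3}\big)$.

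### 2.5 Optimality

Both terms in the isolation are needed, even if $G$ may have an arbitrarily large smoothness constant.

**Proposition 8.** *There are an absolute constant $c>0$ and locally exchangeable processes for which the following bounds hold for all $L<\infty$ and all $L$-smooth $G$.*

1. *For $r\in(0,1]$, a three-valued process with $\rho_a\le r$ for all $a$ has, for each even $k\le2/r$, a set $T$ of size $k$ with $\Delta_3(X_T,\operatorname{Mix}_T(G))\ge kr/16$.*
2. *For even $n$, a binary process on $n$ points with $d=0$ has $\Delta_2(X_T,\operatorname{Mix}_T(G))\ge ck/n$ for even $k=|T|\le n/2$.*
3. *A uniform permutation of $[n]$, with $d=0$, has $d_{\rm TV}(X_T,\operatorname{Mix}_T(G))\ge1-e^{-k(k-1)/(2n)}$ for $k=|T|$.*

Parts 2 and 3 are the classical urn examples of Diaconis and Freedman (1980). Parts 1 and 2 show that, for fixed $q\ge3$ and $\eta$, the order of (3) is optimal in the worst case. Part 3 shows that the range $k=o(\sqrt n)$ given by case 2 of Theorem 7 is optimal when $r=0$ and $|\mathcal T|/n$ is bounded.

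## 3. Examples

We consider two common designs that are not infinitely separable.

### 3.1 Discrete time series

Let $\mathcal T=\mathbb N$ or $\mathbb Z$, and assume only that $D(t,t+1)\le\epsilon$ for all $t$, where $0<\epsilon\le1/2$. By Proposition 2, $X$ is locally exchangeable for the premetric equal to $\epsilon$ on adjacent times and $1$ on other distinct pairs. Here $|B(t,r)|\ge r/\epsilon$, so $\rho_a\le2\sqrt{a\epsilon}$. Theorem 4 gives

$$
\mathbb E\,d_{\rm TV}(G_t,G_{t+1})\le(1+\eta)\epsilon,\qquad \Delta_q\big(X_T,\operatorname{Mix}_T(G)\big)\le620|T|\sqrt{q\epsilon/\eta}.
$$

For total variation, cut time into intervals of length $N=\lceil1/\epsilon\rceil$ with a uniform random offset. Case 3 of Theorem 7 applies with $\lambda=1$. Taking $\eta=1$ and $r=\epsilon n$, and optimizing over $n$, gives a $6$-smooth process with error $O\big(|T|(\epsilon\log(1/\epsilon))^{1/3}\big)$ on any state space. Neither bound requires stationarity.

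### 3.2 Finite groups of observations

Take $g$ groups of $n$ observations, with $d=0$ within groups and arbitrary values between groups. Theorem 4 gives total variation error at most $310k|\mathcal X|/(\eta n)$ for finite $\mathcal X$. Theorem 7 gives $4k\sqrt{\log(2g)/(\eta n)}$ for any $\mathcal X$. Unlike the groups' empirical measures, the representing measures are close whenever the groups are close under $d$.

## 4. Discussion

Local exchangeability has a finite de Finetti theory, with errors governed by the sizes of balls in the covariate space. The exact representation is the case in which all these balls are infinite.

Three questions are not settled here. First, the linear rate in (3) uses smoothness constant $1+\eta$. For constant exactly $1$, optimizing $\eta$ for given $T$ and $q$ gives an error of order $(\sum_{t\in T}\rho_q(t))^{1/2}$, which may not be sharp. Second, we do not know whether a total variation bound holds with both $\mathcal X$ and $\mathcal T$ unrestricted. Third, (4) has rate $k/\sqrt n$ where (1) has $k^2/n$. We have not optimized the numerical constants.

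## Appendix A: Proofs

We use the convexity of total variation and the bound $d_{\rm TV}(\bigotimes\mu_t,\bigotimes\nu_t)\le\sum d_{\rm TV}(\mu_t,\nu_t)$ without comment. By the Borel isomorphism theorem, we may give $\mathcal X$ a compact metric topology generating $\Sigma$. Fix a point $x_0\in\mathcal X$.

### Proof of Proposition 2

For a finitely supported permutation $\sigma$, let $D(\sigma)$ be the supremum of $d_{\rm TV}(X_V,X_{\sigma,V})$ over finite $V$ containing its support. This distance increases with $V$. For large $V$, one rearrangement of coordinates turns $X_{\sigma,V}$ into $X_{\sigma\sigma',V}$ and $X_V$ into $X_{\sigma',V}$. Hence

$$
D(\sigma\sigma')\le D(\sigma)+D(\sigma').
$$

For distinct $u_0,\dots,u_j$, the product $\gamma_j=(u_0\,u_1)\cdots(u_{j-1}\,u_j)$, composed from right to left, is the cycle $u_0\to u_1\to\dots\to u_j\to u_0$. The arrows $t\to\pi(t)$ form disjoint paths and cycles. So $\pi$ is the restriction to $T$ of a product of transpositions $(t\ \pi(t))$, with at most one factor for each $t$. This proves the first claim.

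Definition 1 gives $D\le2d$. Also $(u_0\,u_j)=\gamma_{j-1}(u_{j-1}\,u_j)\gamma_{j-1}^{-1}$ uses each adjacent transposition at most twice. Thus $D(u_0,u_j)\le4\sum_i d(u_{i-1},u_i)$. Taking the infimum over paths without repeated points gives $D\le4\bar d$. ∎

### A construction used in Theorems 4 and 7

Fix a finite $V\subset\mathcal T$ and $L\ge1$. Let $W$ be a standard Borel random element, defined jointly with $X_V$, such that for all $S\subset V$ and $u,v\in V\setminus S$,

$$
d_{\rm TV}\big((X_u,X_S,W),(X_v,X_S,W)\big)\le L\min\{d(u,v),4\bar d(u,v)\}.\tag{5}
$$

A constant $W$ satisfies (5) with $L=1$, by Definition 1 and Proposition 2. For each fixed $S$ put $K_u^S=\Pr(X_u\in\cdot\mid X_S,W)$. By Lemma 9, the left side of (5) equals $\mathbb E\,d_{\rm TV}(K_u^S,K_v^S)$.

Let $p\in[0,\eta/15]$ be constant or random. Given $p$, form $S$ by including each point of $V$ independently with probability $p$. Take $(p,S)$ independent of $(X_V,W)$. With $\phi$ and $J_t$ from Lemma 10, define

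$$
G_t=K^S_{\phi(t)}\quad\text{if }S\ne V,\qquad G_t=\delta_{x_0}\quad\text{if }S=V.
$$

That lemma gives $\mathbb EJ_t\le\eta/14$.

*Smoothness.* If $J_s+J_t=0$, then $\mathbb E[d_{\rm TV}(G_s,G_t)\mid S]\le Ld(s,t)$. Otherwise (5) and Lemma 10 give the bound $4L(1+J_s+J_t)d(s,t)$. Since $4(1+j)\le1+7j$ for $j\ge1$, in both cases

$$
\mathbb E[d_{\rm TV}(G_s,G_t)\mid S]\le L(1+7J_s+7J_t)\,d(s,t).
$$

Taking expectations shows that $G$ is $L(1+\eta)$-smooth on $V$.

*Cells.* The following objects enter only the analysis, and $G$ does not depend on them. Fix $T\subset V$ and radii $r_t\ge0$. As in the Vitali covering lemma, inspect the sets $B(t,r_t)\cap V$, $t\in T$, in nondecreasing order of radius. Keep each one that is disjoint from all those already kept, and call the kept sets *cells*.

Assign to each $t\in T$ a cell $C_t=B(c,r_c)\cap V$ that meets $B(t,r_t)$ and has $r_c\le r_t$. Then

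$$
\bar d(t,u)\le3r_t\quad\text{for all }u\in C_t.\tag{6}
$$

Let $k_C$ be the number of $t\in T$ assigned to the cell $C$.

*Comparison.* Let $\mathcal E$ be an event determined by $S$ on which $|C\setminus S|\ge k_C$ for every cell. Given such an $S$, draw points $u_t\in C_t\setminus S$ uniformly without replacement within each cell, independently across cells and of $(X_V,W)$. Let $P_S$ be the law of $(X_{u_t})_{t\in T}$ given $S$, and set

$$
\bar K_t=\frac1{|C_t\setminus S|}\sum_{u\in C_t\setminus S}K_u^S,\qquad Q_S=\mathbb E\Big[\bigotimes_{t\in T}\bar K_t\Bigm|S\Big].
$$

The map $t\mapsto u_t$ is injective, so Proposition 2 and (6) give $d_{\rm TV}(X_T,P_S)\le12\sum_t r_t$.

For $u\in C_t\setminus S$, Lemma 10 and (6) give $\bar d(u,\phi(t))\le3r_t(1+J_t)$. Hence, by (5),

$$
d_{\rm TV}\Big(Q_S,\ \mathbb E\Big[\bigotimes_{t\in T} G_t\Bigm|S\Big]\Big)\le12L\sum_t r_t(1+J_t).
$$

Average over $S$, bounding total variation by $1$ outside $\mathcal E$. For every measurable map $f$ on $\mathcal X^T$ we obtain

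$$
d_{\rm TV}\big(f(X_T),f\operatorname{Mix}_T(G)\big)\le25L\sum_t r_t+\Pr(\mathcal E^c)+\mathbb E\big[\mathbf 1_{\mathcal E}\,d_{\rm TV}(fP_S,fQ_S)\big].\tag{7}
$$

### Proof of Theorem 4

For each finite $V$, use the construction with constant $W$, $L=1$ and $p=\eta/15$. Fix $T$, $q$ and radii $r_t>\rho_{q/\eta}(t)$, and put $R=\sum_t r_t$. The definition of $\rho$ gives $|B(t,r_t)|\ge q/(\eta r_t)$. For all sufficiently large $V\supset T$, the same holds for $B(t,r_t)\cap V$.

We show that $\Delta_q(X_T,\operatorname{Mix}_T(G))\le310R$ for these $V$. Lemma 13, followed by $r_t\downarrow\rho_{q/\eta}(t)$, then proves (3). We may assume $R\le1/310$.

Put $n_t=|C_t|$. Since the radius of $C_t$ is at most $r_t$,

$$
\frac{q}{\eta n_t}\le r_t.\tag{8}
$$

In particular $k_C/|C|\le\sum_t1/n_t\le R$. Let $\mathcal E$ be the event that

$$
p|C|/2\le|C\cap S|\le3p|C|/2\quad\text{for every cell }C.
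$$

On $\mathcal E$ we have $C\cap S\neq\emptyset$ and $|C\setminus S|\ge0.9|C|\ge2k_C$. By Chebyshev's inequality, (8) and $q\ge2$,

$$
\Pr(\mathcal E^c)\le\sum_t\frac4{pn_t}\le30R.
$$

Fix $f=(f_t)$ with $f_t:\mathcal X\to[q]$. Let $\mu_t$, $\mu_t'$ and $\mu_t^\circ$ be the empirical laws of $f_t(X_u)$ as $u$ ranges over $C_t\setminus S$, $C_t\cap S$ and $C_t$, respectively.

First apply Lemma 11(2) in each cell, conditionally on $(S,X_V)$. On $\mathcal E$ this gives

$$
d_{\rm TV}\Big(fP_S,\ \mathbb E\Big[\bigotimes_t\mu_t\Bigm|S\Big]\Big)\le\sum_C\frac{\sqrt{q/2}\;k_C}{0.9|C|}\le R.
$$

Next condition on $(S,X_S)$. Then $\mu_t'$ is deterministic and $\mu_t$ has mean $f_t\bar K_t$. With $h$ the squared Hellinger distance of Appendix B, Lemma 12 gives, on $\mathcal E$,

$$
d_{\rm TV}\Big(\mathbb E\Big[\bigotimes_t\mu_t\Bigm|S\Big],\ fQ_S\Big)\le4\sum_t\mathbb E[h(\mu_t,\mu_t')\mid S].
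$$

Finally, condition on $X_V$ and on the counts $|C\cap S|$, which determine $\mathcal E$. Each of $C_t\cap S$ and $C_t\setminus S$ is then a uniform subset of $C_t$ of known size. Since $h(\mu_t,\mu_t')\le2h(\mu_t,\mu_t^\circ)+2h(\mu_t',\mu_t^\circ)$, Lemma 11(1) and (8) yield

$$
\mathbb E[\mathbf 1_{\mathcal E}h(\mu_t,\mu_t')]\le\frac{2q}{0.9n_t}+\frac{4q}{pn_t}\le63r_t.
$$

The right side of (7) is therefore at most $(25+30+1+252)R\le310R$, uniformly in $f$. This proves (3).

For the last assertion, replace the whole process $G$ by the constant process $\delta_{x_0}$ on an independent event of probability $\eta/(1+\eta)$. The result is $1$-smooth, and each mixture moves by at most $\eta$ in total variation. ∎

### Proof of Theorem 5

If $G$ directs $X$, then

$$
d_{\rm TV}(X_T,X_{\pi,T})\le\sum_{t\in T}\mathbb E\,d_{\rm TV}(G_t,G_{\pi(t)}).\tag{9}
$$

This proves the "if" direction.

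For each $t$ choose distinct points $t_1,t_2,\dots$ with $\bar d(t,t_j)\le2^{-j}$. Let $\Gamma_t(x)$ be the weak limit of $m^{-1}\sum_{j\le m}\delta_{x_{t_j}}$ when it exists, and $\delta_{x_0}$ otherwise. This is a measurable function of $x\in\mathcal X^{\mathcal T}$.

Suppose an $L$-smooth $G'$ directs a process $X'$. Then $\sum_jd_{\rm TV}(G'_{t_j},G'_t)$ has finite mean, so $G'_{t_j}\to G'_t$ almost surely. Conditionally on $G'$, apply the strong law for independent bounded variables to a countable dense set of continuous functions on $\mathcal X$. This gives

$$
G_t'=\Gamma_t(X')\quad\text{a.s.},\tag{10}
$$

which proves uniqueness.

Now let $X$ be locally exchangeable. Theorem 4 with $\eta=1$ gives a $2$-smooth $G'$ whose mixtures are the finite-dimensional laws of $X$. By Kolmogorov's theorem, construct $X'$ directed by $G'$. Put $G_t=\Gamma_t(X)$. By (10), the pairs $(X,G)$ and $(X',G')$ have the same law, so $G$ directs $X$.

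Let $d'$ be any premetric for which $X$ is locally exchangeable, and let $s\ne t$. Changing finitely many coordinates does not affect $\Gamma$. Thus $(G_s,G_t)$ is a function of $X_U$ for a countable set $U$ containing neither $s$ nor $t$. By Lemma 9,

$$
\begin{aligned}
\mathbb E\,d_{\rm TV}(G_s,G_t)&=d_{\rm TV}\big((X_s,G_s,G_t),(X_t,G_s,G_t)\big)\\
&\le d_{\rm TV}\big((X_s,X_U),(X_t,X_U)\big)\le d'(s,t).
\end{aligned}
$$

The last step uses that total variation on a countable product is the supremum over finite marginals. Taking $d'=d$ shows that $G$ is $1$-smooth. General $d'$, together with (9), gives minimality.

Finally, suppose $B(t,r)$ is finite for some $r>0$. Put $Z=B(t,0)$ and $m=|Z|$. There is $\epsilon\in(0,1]$ with $d(u,v)\ge\epsilon$ for all $u\in Z$ and $v\notin Z$. Let $H$ be binomial with parameters $(m+1,1/2)$, conditioned either to be even or to be odd, and put $\theta=\epsilon H/(m+1)$. The two laws of $\theta$ differ. They share their first $m$ moments, because

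$$
\sum_j(-1)^j\binom{m+1}{j}j^i=0\quad\text{for }0\le i\le m.
$$

Set $G_u=\operatorname{Bernoulli}(\theta)$ on $Z$ and $G_u=\delta_0$ elsewhere. Both processes are $1$-smooth, and their mixtures depend only on those moments. ∎

### Proof of Proposition 6

Let $\mathcal T=\{-1,1\}\times\mathbb N$, with $d=0$ within each half and $d=m^{-1/2}$ between the halves. This space is infinitely separable. For independent uniform signs $\sigma_1,\dots,\sigma_m$, let $X$ be directed by

$$
G_{(z,i)}=\frac1m\sum_{j=1}^m\delta_{(j,z\sigma_j)}.
$$

For a fixed set $A$, we have $G_{(1,i)}(A)-G_{(-1,i')}(A)=m^{-1}\sum_jc_j\sigma_j$ with deterministic $|c_j|\le1$. Its second moment is at most $1/m$, so (2) holds.

The variable $X_{(1,n+1)}$ equals one of $X_{(1,1)},\dots,X_{(1,n)}$ with probability $1-(1-1/m)^n$, whereas $X_{(-1,1)}$ never does. Substituting one for the other and letting $n\to\infty$ shows that local exchangeability for $Ld$ requires $Lm^{-1/2}\ge1$. ∎

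### Proof of Theorem 7

*Choice of $W$.* Fix a finite $V$. In case 1 let $W$ be constant. In case 3 take the partition independent of $X$, and let $W$ consist of its restriction to $V$ and the empirical measure of $X$ on each resulting block. In case 2 do the same with the single block $V=\mathcal T$ and $\lambda=0$.

We check (5) in cases 2 and 3. Given the partition, if $u,v$ share a block, swapping $X_u$ and $X_v$ leaves $(X_S,W)$ unchanged. The probability that $u,v$ are separated is a pseudometric bounded by $\lambda d$, and hence by $\lambda\bar d$. The left side of (5) is therefore at most

$$
D(u,v)+\lambda\bar d(u,v)\le(2+\lambda)\min\{d(u,v),4\bar d(u,v)\}.
$$

Use the construction with $p$ uniform on $[0,\eta/15]$. By Lemma 13 it suffices to prove (4) for all large $V$. Since $\Lambda\ge\log2$, the bound is trivial unless $k\le n/4$, which we assume.

Take $r_t=r$, and take $V$ large enough that the cells $C_1,\dots,C_b$ have sizes $n_c\ge n$. Let $C_0$ be the rest of $V$, of size $n_0$. We generate $S$ as follows. Order each $C_c$ independently and uniformly at random. Given $p$, draw independent counts $M_c\sim\operatorname{Binomial}(n_c,p)$, and include the first $M_c$ points of $C_c$.

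Let $\mathcal E=\{M_c\le n_c/4\text{ for all }c\ge1\}$. Chebyshev's inequality and $p\le1/15$ give $\Pr(\mathcal E^c)\le2k/n$.

*An information bound.* For $\mathbf m\in\mathbb Z_+^{b+1}$, let $\mathcal F_{\mathbf m}$ be generated by $W$ and by the first $m_c$ points of each $C_c$, together with their observations. In this definition $m_0$ is capped at $n_0$, and $m_c$ at $\lfloor n_c/2\rfloor$ for $c\ge1$. For $c\ge1$ let $Y_c$ be the observation at the last point of $C_c$, and define the conditional mutual information

$$
\Psi_c(\mathbf m)=I(Y_c;\mathcal F_{\mathbf m}\mid W).
$$

This is nonnegative and nondecreasing in $\mathbf m$. We claim that $\Psi_c\le\Lambda$. In case 1 this is immediate. Otherwise, note that

$$
\operatorname{Law}(Y_c\mid\mathcal F_{\mathbf m},X_V)\le\frac2{n_c}\sum_{u\in C_c}\delta_{X_u}.
$$

The quantity $\Psi_c(\mathbf m)$ is at most the expected relative entropy of this conditional law with respect to any $W$-measurable probability measure $\nu$.

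In case 2 take $\nu$ to be the empirical measure on $\mathcal T$. The density with respect to $\nu$ is then at most $2|\mathcal T|/n$. In case 3 take $\nu$ to be the average, over $u\in C_c$, of the empirical measure of the block containing $u$. Then $\nu\ge(Nn_c)^{-1}\sum_{u\in C_c}\delta_{X_u}$, so the density is at most $2N$. The claim follows.

*One increment.* Let $F(\mathbf m)=\Psi_c(\mathbf m+\mathbf j)$ for a fixed $\mathbf j\in\mathbb Z_+^{b+1}$. Write $\nabla_iF(\mathbf m)=F(\mathbf m+\mathbf e_i)-F(\mathbf m)\ge0$. Differentiating the binomial probabilities, as in Russo's formula, gives

$$
\frac{d}{dp}\mathbb E_pF(\mathbf M)=\frac1{1-p}\sum_{i=0}^b\mathbb E_p\big[(n_i-M_i)\nabla_iF(\mathbf M)\big].
$$

For $i\ge1$, the increment $\nabla_iF(\mathbf M)$ vanishes when $M_i\ge n_i/2$. So the right side is at least $(n/2)\,\mathbb E_p\nabla_iF(\mathbf M)$. Integrating over $p$ and using $0\le F\le\Lambda$,

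$$
\mathbb E\,\nabla_iF(\mathbf M)\le\frac{30\Lambda}{\eta n},\qquad i\ge1.\tag{11}
$$

*Approximate independence.* Enumerate $T=\{t_1,\dots,t_k\}$. Let $c_i$ be the index of the cell assigned to $t_i$, and put $\mathbf j_i=\sum_{l<i}\mathbf e_{c_l}$. Condition on a value $\mathbf M=\mathbf m$ in $\mathcal E$. Realize each $u_{t_i}$ as the next unused point in the ordering of its cell, and put $Z_i=X_{u_{t_i}}$. No cap is exceeded, because $m_c+k\le n_c/2$ for $c\ge1$.

Given $\mathcal F_{\mathbf m}$, the law of $Z_i$ is $\bar K_{t_i}$. The variables $Z_1,\dots,Z_{i-1}$ are measurable with respect to $\mathcal F_{\mathbf m+\mathbf j_i}$. Given that $\sigma$-algebra, $Z_i$ and $Y_{c_i}$ have the same law, since the remaining order is uniform. The chain rule therefore gives

$$
\begin{aligned}
\mathbb E\,\mathrm{KL}\Big(\operatorname{Law}(Z\mid\mathcal F_{\mathbf m})\,\Big\|\,\bigotimes_i\bar K_{t_i}\Big)
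&=\sum_iI(Z_i;Z_1,\dots,Z_{i-1}\mid\mathcal F_{\mathbf m})\\
&\le\sum_i\big[\Psi_{c_i}(\mathbf m+\mathbf j_i)-\Psi_{c_i}(\mathbf m)\big].
\end{aligned}
$$

The last sum splits into $k(k-1)/2$ nonnegative increments of the form bounded in (11). By convexity and the inequalities of Pinsker and Jensen,

$$
\mathbb E[\mathbf 1_{\mathcal E}\,d_{\rm TV}(P_S,Q_S)]\le k\sqrt{\frac{7.5\Lambda}{\eta n}}.
$$

Since $n\ge4$ and $\Lambda\ge\log2$, we also have $2k/n\le1.21k\sqrt{\Lambda/(\eta n)}$. As $\sqrt{7.5}+1.21<4$, inequality (7) with $f$ the identity proves (4). ∎

### Proof of Proposition 8

In all three parts we use only that $G_s=G_t$ almost surely when $d(s,t)=0$.

*Part 1.* Let $\mathcal T=\mathbb N\times\{1,2\}$, with $d=0$ within each pair and $d=r$ between pairs. All balls of radius $r$ are infinite. Let $X_{(i,1)}=-X_{(i,2)}=Z_i$, where the $Z_i$ are independent, equal to each of $\pm1$ with probability $r/4$, and otherwise zero. Within a pair $D=0$, and between pairs $D(s,t)\le\Pr(X_s\ne X_t)\le r$. Proposition 2 gives local exchangeability.

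Let $T$ consist of $l=k/2\le1/r$ pairs. Let $A$ be the event that one pair is $(1,-1)$ or $(-1,1)$ and all others are $(0,0)$. Define $A'$ likewise with $(1,1)$ and $(-1,-1)$. The law $P$ of $X_T$ satisfies

$$
P(A')=0,\qquad P(A)=l(r/2)(1-r/2)^{l-1}\ge kr/8.
$$

For $Q=\operatorname{Mix}_T(G)$, the inequality $2xy\le x^2+y^2$ gives $Q(A)\le Q(A')$. Hence

$$
2d_{\rm TV}(P,Q)\ge P(A)-Q(A)+Q(A')\ge kr/8.
$$

*Part 2.* Let $X$ be a uniform arrangement of $n/2$ zeros and $n/2$ ones. Write $k=2l$ and $b=\lfloor\sqrt l/4\rfloor$. Let $A$ be the event that the number of ones in $T$ is within $b$ of $l$. Its probability $Q_\theta(A)$ under i.i.d. $\operatorname{Bernoulli}(\theta)$ sampling has derivative

$$
k\binom{k-1}{l+b}\big[\theta^{l-b-1}(1-\theta)^{l+b}-\theta^{l+b}(1-\theta)^{l-b-1}\big].
$$

It is therefore maximized at $\theta=1/2$.

In falling factorial notation, the likelihood ratio of $X_T$ to $Q_{1/2}$ at a sequence with $j$ ones is $R(j)=2^k(n/2)_j(n/2)_{k-j}/(n)_k$. It is symmetric about $l$, and

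$$
R(l)=\prod_{i=0}^{l-1}\frac{n-2i}{n-2i-1}\ge1+\frac ln,\qquad
\frac{R(l+i+1)}{R(l+i)}=1-\frac{2i+1}{n/2-l+i+1}\ge1-\frac{4(2i+1)}n.
$$

Thus $R\ge(1+l/n)(1-4b^2/n)\ge1+l/(2n)$ on $A$. The error is at least $Q_{1/2}(A)\,k/(4n)$. Finally, $Q_{1/2}(A)$ is positive for each $l$ and has a positive limit by the central limit theorem.

*Part 3.* The coordinates of $X_T$ are distinct. By Maclaurin's inequality, $k$ i.i.d. draws from any law on $[n]$ are distinct with probability at most $(n)_k/n^k\le e^{-k(k-1)/(2n)}$. ∎

## Appendix B: Technical lemmata

For laws on $[q]$ write $h(\mu,\nu)=\sum_y\big(\sqrt{\mu(y)}-\sqrt{\nu(y)}\big)^2$. Both $h(\mu,\nu)$ and $\mathrm{KL}(\mu\|\nu)$ are at most $\chi^2(\mu\|\nu)=\sum_y(\mu(y)-\nu(y))^2/\nu(y)$.

**Lemma 9.** *For random elements $Y,Y'$ of $\mathcal X$ and a standard Borel random element $W$,*

$$
\mathbb E\,d_{\rm TV}\big(\Pr(Y\in\cdot\mid W),\Pr(Y'\in\cdot\mid W)\big)=d_{\rm TV}\big((Y,W),(Y',W)\big).
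$$

*Proof.* Let $\kappa(w,\cdot)$ be the average of the two conditional laws. Let $g,g'$ be the densities of the joint laws with respect to $\kappa(w,dy)\Pr(W\in dw)$. Since $\Sigma$ is countably generated, $g(\cdot,w)$ and $g'(\cdot,w)$ are densities of the conditional laws for almost every $w$. Both sides equal $\frac12\int|g-g'|$. ∎

The deterministic part of the next lemma is a form of the construction in Basso (2017, proof of Theorem 1.1).

**Lemma 10.** *Let $V\subset\mathcal T$ be finite. To each $S\subsetneq V$ one can assign a map $\phi:V\to V\setminus S$ and integers $J_t\ge0$, with $\phi(t)=t$ whenever $J_t=0$, such that*

$$
\bar d(t,\phi(t))\le J_t\min_{u\in V\setminus S}\bar d(t,u),\qquad \bar d(\phi(s),\phi(t))\le(1+J_s+J_t)\,\bar d(s,t).
$$

*Moreover, if $S$ contains each point independently with probability $p<1$, and we set $J_t=0$ when $S=V$, then $\mathbb EJ_t\le p/(1-p)$.*

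*Proof.* Order the edges of the complete graph on $V$ by $\bar d$-length, breaking ties once and for all. Run Prim's algorithm from $t$: set $v_0=t$, and let $v_{j+1}$ be the outer endpoint of the least edge leaving $\{v_0,\dots,v_j\}$. Put $J_t=\min\{j:v_j\notin S\}$ and $\phi(t)=v_{J_t}$. The sequence $(v_j)$ does not depend on $S$. Hence $\Pr(J_t\ge j)\le p^j$, which gives the expectation bound.

For any $u\in V\setminus S$, the edge $\{t,u\}$ is available at each of the first $J_t$ steps. Every edge chosen in those steps therefore has length at most $\bar d(t,u)$. The first inequality follows.

Contract $V\setminus S$ to one vertex and take the minimum spanning tree for the fixed edge order. Its edges form a forest on $V$ with exactly one point of $V\setminus S$ in each component. The least edge leaving a nonempty subset of $S$ lies in this forest, by the cut property. So $v_0,\dots,v_{J_t}$ lie in one component, whose point outside $S$ is $\phi(t)$.

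If $\phi(s)\ne\phi(t)$, then $s$ and $t$ lie in different components. The edge $\{s,t\}$ is then available throughout both runs. Thus $\bar d(s,\phi(s))\le J_s\bar d(s,t)$ and $\bar d(t,\phi(t))\le J_t\bar d(s,t)$, which gives the second inequality. ∎

**Lemma 11.** *Let $|U|=n\ge2$. For $g:U\to[q]$, let $\mu_g$ be the law of $g$ at a uniform point of $U$.*

1. *If $\hat\mu$ is the empirical law of $g$ on a uniform subset of size $m\ge1$, then*
$$\mathbb E\,\chi^2(\hat\mu\|\mu_g)\le\frac{q(n-m)}{m(n-1)}\le\frac qm.$$
2. *If $u_1,\dots,u_k$ are drawn without replacement, $k\le n/2$, and $g_1,\dots,g_k:U\to[q]$, then*
$$d_{\rm TV}\Big((g_i(u_i))_{i\le k},\ \bigotimes_i\mu_{g_i}\Big)\le\sqrt{q/2}\;\frac kn.$$

*Proof.* The variable $\hat\mu(y)$ has mean $\mu_g(y)$ and variance $\mu_g(y)(1-\mu_g(y))\frac{n-m}{m(n-1)}$. This gives part 1.

Given $u_1,\dots,u_{i-1}$, the law of $g_i(u_i)$ is the empirical law of $g_i$ on the remaining points. These form a uniform subset of size $n-i+1\ge n/2$. By the chain rule, convexity and part 1, the relative entropy between the two laws in part 2 is at most

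$$
\sum_{i=1}^k\frac{2q(i-1)}{n(n-1)}\le\frac{qk^2}{n^2}.
$$

Pinsker's inequality completes the proof. ∎

The next lemma is the source of the linear rate in (3). Its proof expands square roots of likelihood ratios, in the manner of Le Cam, and averages out the first-order term.

**Lemma 12.** *Let $\mu_1,\dots,\mu_k$ be random laws on $[q]$ with arbitrary dependence, and let $\mu_1',\dots,\mu_k'$ be deterministic laws. Then*

$$
d_{\rm TV}\Big(\mathbb E\bigotimes_i\mu_i,\ \bigotimes_i\mathbb E\mu_i\Big)\le4\sum_i\mathbb E\,h(\mu_i,\mu_i').
$$

*Proof.* Put $\nu_i=\mathbb E\mu_i$ and $\nu=\bigotimes_i\nu_i$. Almost surely $\mu_i\ll\nu_i$ for all $i$. Fix such a realization and define

$$
w_i(y)=\sqrt{\mu_i(y_i)/\nu_i(y_i)},\quad v_i=w_i-1,\quad Z=\prod_iw_i,\quad h_i=h(\mu_i,\nu_i),\quad H=\sum_ih_i.
$$

Under $\nu$ the $w_i$ are independent, and

$$
\nu(w_i^2)=1,\qquad \nu(v_i^2)=h_i,\qquad \nu(v_i)=-h_i/2,\qquad \nu(w_iv_i)=h_i/2.
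$$

Using $\prod(1-x_i)\ge1-\sum x_i$ for $x_i\in[0,1]$, we obtain

$$
\begin{aligned}
\nu\big((Z-1)^2\big)&=2-2\prod_i(1-h_i/2)\le H,\\
\nu\Big(\big(\textstyle\sum_iv_i\big)^2\Big)&\le H+H^2/4,\\
\nu\Big((Z-1)\textstyle\sum_iv_i\Big)&=\sum_i\frac{h_i}2\Big(1+\prod_{j\ne i}(1-h_j/2)\Big)\ge H-H^2/4.
\end{aligned}
$$

Therefore $\nu\big((Z-1-\sum_iv_i)^2\big)\le3H^2/4$. Now set

$$
R=Z^2-1-\sum_i(w_i^2-1)=2\Big(Z-1-\sum_iv_i\Big)+(Z-1)^2-\sum_iv_i^2.
$$

The preceding bounds give $\nu|R|\le(\sqrt3+2)H\le4H$.

Averaging over the $\mu_i$, we have $\mathbb E(w_i^2-1)=0$ on the support of $\nu$. So $\mathbb E\bigotimes_i\mu_i$ has $\nu$-density $1+\mathbb ER$, and its total variation distance from $\nu$ is at most $2\,\mathbb EH$.

Finally, for an integrable random variable $\xi\ge0$ and any constant $c$,

$$
\mathbb E\big(\sqrt\xi-\sqrt{\mathbb E\xi}\big)^2=2\mathbb E\xi-2\sqrt{\mathbb E\xi}\;\mathbb E\sqrt\xi\le2\operatorname{Var}\sqrt\xi\le2\,\mathbb E(\sqrt\xi-c)^2.
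$$

Taking $\xi=\mu_i(y)$ and $c=\sqrt{\mu_i'(y)}$ and summing over $y$ gives $\mathbb Eh_i\le2\,\mathbb Eh(\mu_i,\mu_i')$. ∎

**Lemma 13.** *Suppose each finite $V\subset\mathcal T$ carries an $L$-smooth process $G^V$. Then there is an $L$-smooth process $G$ on $\mathcal T$ with the following property. For each finite $T$ and each distance $\mathsf d\in\{\Delta_2,\Delta_3,\dots\}\cup\{d_{\rm TV}\}$, any bound $\mathsf d(X_T,\operatorname{Mix}_T(G^V))\le b$ that holds for all sufficiently large $V$ also holds for $G$.*

*Proof.* Extend $G^V$ by $\delta_{x_0}$ outside $V$. For each finite $F$, the law of $(G^V_t)_{t\in F}$ lies in a weakly compact space. By Tychonoff's theorem, all these laws converge along a single subnet of the finite sets $V$, ordered by inclusion. The limits are consistent, so Kolmogorov's theorem gives a process $G$. Taking finite products of measures is weakly continuous. Hence $\operatorname{Mix}_T(G^V)\to\operatorname{Mix}_T(G)$ weakly along the subnet.

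Total variation is weakly lower semicontinuous. This preserves the $d_{\rm TV}$ bounds and, by the portmanteau theorem, the smoothness bounds.

It remains to show that $\Delta_q$ is weakly lower semicontinuous. We have

$$
\Delta_q(P,Q)=\sup_{A,\kappa}\Big|\int\sum_{y\in A}\prod_{t\in T}\kappa_t(x_t,y_t)\,d(P-Q)(x)\Big|,
$$

where $A\subset[q]^T$ and each $\kappa_t$ is a continuous map from $\mathcal X$ to the simplex of laws on $[q]$. Indeed, every such $\kappa_t$ is a mixture of measurable maps into $[q]$, by inverse transform sampling. Conversely, $x\mapsto\delta_{f_t(x)}$ can be approximated in $L^1(P_t+Q_t)$ by continuous simplex-valued maps, where $P_t,Q_t$ are the marginals. Thus $\Delta_q$ is a supremum of weakly continuous functions. ∎
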